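\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conic metrics with no conformal deformation to csc]{Open sets of conic and orbifold metrics with no conformal deformation to constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Yamabe problem on spaces with conical points fails on open sets of metrics. Every compact manifold with boundary which has a metric of positive scalar curvature, product near the boundary, carries an open set of conic metrics not conformal to any metric of finite volume and constant scalar curvature. This holds in dimensions three and higher. In dimensions four and higher it determines exactly the manifolds on which the local conditions of Jeffres and Rowlett guarantee a solution. We also prove that for all large $k$, neither the compactification of LeBrun's negative mass metric on $\cO(-k)$ nor any nearby orbifold metric is conformal to one of constant scalar curvature. For these $k$ this answers a question of Viaclovsky.
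\end{abstract}

\maketitle

\section{Introduction}

Every conformal class on a closed manifold contains a metric of constant scalar curvature. This is the solution of the Yamabe problem by Yamabe, Trudinger, Aubin and Schoen; see \cite{lp}. The simplest singular spaces on which to seek the same result are those with conical points, and Jeffres and Rowlett \cite{jr} posed the corresponding problem: \emph{can a conic metric be brought to constant scalar curvature by a conformal change which keeps it conic?} They found two local obstructions at the tip of the cone, treated negative scalar curvature, and left the positive case open.

By work of Akutagawa--Botvinnik \cite{ab1} and Akutagawa--Carron--Mazzeo \cite{acm}, the Yamabe equation has a minimizing solution when the Yamabe constant is smaller than a local Yamabe constant. This covers the nonpositive case. In the positive case, Freguglia and Malchiodi \cite{fm} obtained solutions for generic conic metrics with strictly stable Einstein links. Further existence theorems are in \cite{fmm}, \cite{jv} and \cite{wang}. On the other hand, Viaclovsky \cite{v1}, \cite{v2} found four-dimensional orbifolds with no solution. His examples are compactifications of Ricci-flat ALE spaces, and his proof, Obata's argument, depends on the Einstein equation. To our knowledge no conic counterexamples of another kind were known. It therefore remained possible that nonexistence is an accident, confined to special manifolds and removed by a small perturbation. We show that it is not.

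Let $X$ be a compact connected manifold with nonempty boundary $Y^m$, and let $n=m+1\geq 3$ be its dimension. Near $Y$, a conic metric has the form
$$g=dx^2+x^2h(x),$$
and $(Y,h(0))$ is its link. We call $g$ \emph{unobstructed} if it satisfies the two local conditions of \cite[Theorem 1]{jr},
\begin{equation}\label{eq:jr}
S(h(0))\equiv m(m-1),\qquad \tr_{h(0)}h'(0)=0,
\end{equation}
where $S$ denotes scalar curvature. In our first result, nothing is required of the deformed metric at the tip except that it have finite volume.

\begin{theorem}\label{thm:1}
Let $m\geq2$, and assume that $X$ has a metric of positive scalar curvature which is a product near $Y$. Then there is a nonempty open set of conic metrics $g$ on $X$ with the following properties.
\begin{enumerate}
\item The Yamabe constant of $g$ is positive.
\item No metric of finite volume conformal to $g$ has constant scalar curvature.
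\end{enumerate}
If $m\geq3$, this set contains unobstructed metrics, and there is also an unobstructed rigid conic metric with both properties.
\end{theorem}

The theorem applies, for example, to any closed manifold of positive scalar curvature with one ball removed. Its hypothesis is sharp.

\begin{cor}\label{cor:1}
For $m\geq3$ the following are equivalent.
\begin{enumerate}
\item Every unobstructed conic metric on $X$ is conformal to a metric of constant scalar curvature, by a factor lying between two positive constants.
\item $X$ has no metric of positive scalar curvature which is a product near $Y$.
\end{enumerate}
\end{cor}

The links in Theorem \ref{thm:1} are not round, so orbifolds require a different argument. LeBrun \cite{l1} constructed a scalar-flat ALE metric on the line bundle $\cO(-k)$ over $\bS^2$, whose mass is negative for $k\geq3$. Its conformal compactification is an orbifold metric $\hat g_k$ on $N_k=\mathbb{CP}^2_{(1,1,k)}$, with a single singular point. Viaclovsky proved that $[\hat g_k]$ contains no $SU(2)$-invariant metric of constant scalar curvature, and asked whether it contains a nonsymmetric one \cite[Theorem 1.4 and the discussion after it]{v1}; see also \cite{v2}, \cite{jv}.

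\begin{theorem}\label{thm:2}
There exists $k_0$ such that for each $k\geq k_0$, no metric in some $C^\infty$ neighborhood of $\hat g_k$ is conformal to an orbifold metric of constant scalar curvature.
\end{theorem}

Thus the Yamabe problem is not generically solvable on four-dimensional orbifolds. For isolated singularities this is the only dimension in which that can happen; see \S 6.

The idea behind Theorem \ref{thm:1} is simple. A very sharp cone is conformal to a half cylinder with small scalar curvature. There, small solutions behave like solutions of $-u''+\eps^2u=u^p$. The rest of the manifold forces $u'/u$ to be much larger than $\eps$ at the start of the cylinder. This makes the first integral of the equation positive, whereas it vanishes for a decaying solution. The obstruction is of the Pohozaev type used by Esteban and Lions \cite{el}. Most of our work goes into finding metrics for which \emph{every} solution is small. For Theorem \ref{thm:2}, smallness is again the main step, and it is used to show that solutions are symmetric.

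The geometric constructions are in \S 2, and the blow-up analysis is in \S 3. We prove Theorem \ref{thm:1} and its corollary in \S 4, and Theorem \ref{thm:2} in \S 5. In \S 6 we give examples and compute the orbifold Yamabe invariant of $N_k$ for large $k$.

\section{Geometric preliminaries}

Let $x$ be a boundary defining function. A \emph{b-metric} is a metric on the interior $X^\circ$ whose coefficients in the coframe $dx/x,dy^1,\dots,dy^m$ are smooth and positive definite up to $Y$.

\begin{defn}
A metric $g$ on $X^\circ$ is \emph{conic} if, for some boundary defining function and collar, $g=dx^2+x^2h(x)$ near $Y$, where $h(x)$ is a family of metrics on $Y$ which is smooth up to $x=0$. It is \emph{rigid} if $h$ does not depend on $x$.
\end{defn}

For any fixed boundary defining function, $x^{-2}g$ is then a b-metric. We give the set of conic metrics the topology of $C^\infty(X)$ convergence of the coefficients of $x^{-2}g$. With $\Delta=\dv\nabla$, put
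$$a=\frac{n-2}{4(n-1)},\quad p=\frac{n+2}{n-2},\quad L_g=-\Delta_g+aS(g),\quad Q_g(f)=\int|\nabla f|^2+aS(g)f^2 .$$
The Yamabe constant is the infimum of $a^{-1}Q_g(f)/\|f\|^2_{p+1}$ over compactly supported $f\neq0$. The Weyl tensor is denoted by $W$.

\subsection{Curvature calculations}
For a family of metrics $h_t$,
\begin{equation}\label{eq:slice}
S(dt^2+h_t)=S(h_t)-\pa_t(\tr\dot h)-\tfrac14(\tr\dot h)^2-\tfrac14|\dot h|^2 .
\end{equation}
The following consequence is classical; compare \cite{kw}.

\begin{lemma}\label{lem:osc}
In dimension at least three, any metric can be changed inside a given ball so that the quadratic form of its conformal Laplacian is negative on some function supported in that ball.
\end{lemma}

\begin{proof}
On a smaller open set write the metric as $dt^2+h_t$. Choose a cutoff $\chi$ and a nowhere zero, trace-free, $h_t$-symmetric endomorphism field $B$ of the slices. Replace $h_t$ by $h_t(e^{\chi\sin(jt)B}\cdot,\cdot)$. The volume form is unchanged, so the first three terms of \eqref{eq:slice} stay bounded as $j\to\infty$. The last is at most $C-cj^2\chi^2\cos^2(jt)$. Hence the quadratic form evaluated on $\chi$ tends to $-\infty$.
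\end{proof}

We also use a consequence of jet transversality. In dimension $d\geq5$, the condition $W=0$ has codimension greater than $d+1$ in the $2$-jets of metrics. Hence, after a small perturbation supported near the zeros of $W$, all the metrics in a given path have nowhere vanishing Weyl tensor.

\subsection{Deforming the link}
On each component of $Y$, let $\lambda(h)$ be the lowest eigenvalue of $-\Delta_h+aS(h)$. Here $a$ is still the constant for dimension $n$.

\begin{prop}\label{prop:link}
Let $h^*$ be a metric of positive scalar curvature on $Y$. There is a smooth path $h_s$, $0\leq s\leq1$, of metrics with a common volume form, such that
$$h_1=h^*,\qquad \lambda(h_0)=0,\qquad \lambda(h_s)\geq cs\quad\text{for some }c>0.$$
If $m\geq3$, then $S(h_s)\equiv s$ for small $s$. If $m\geq5$, then $W(h_0)$ vanishes nowhere.
\end{prop}

\begin{proof}
We may assume that $Y$ is connected. The condition on volume forms can be arranged at the end: rescale to constant volume, apply Moser's theorem, and reparametrize.

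Let $m=2$, and take a nonconstant function $f$. The quadratic form defining $\lambda(e^{2\theta f}h^*)$ is
$$\int|\nabla\zeta|^2+a\big(S(h^*)-2\theta\Delta f\big)\zeta^2\,dV_{h^*}.$$
Its lowest eigenvalue relative to $dV_{h^*}$ is smooth and concave in $\theta$, is positive at $0$, and tends to $-\infty$ as $\theta\to\infty$. It therefore has a simple first positive zero. Since $\lambda$ has the same sign and comparable size, this gives the path.

Let $m\geq3$, and let $\mu(h)$ be the lowest eigenvalue of the conformal Laplacian of $(Y,h)$ itself. It is a smooth function of $h$. In normal coordinates at a point, deform $h^*$ linearly to $h^*+\chi(|y|/r)(\delta-h^*)$, where the cutoff $\chi$ equals $1$ near $0$. As $r\to0$ these metrics converge uniformly to $h^*$, and their scalar curvatures stay bounded and change only on a shrinking ball. So $\mu$ remains positive for small $r$, and the final metric is flat on a ball. Next deform it in a disjoint ball, using Lemma \ref{lem:osc}, until $\mu$ first vanishes, say at $h^\flat$.

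The scalar-flat metric $h_0$ conformal to $h^\flat$ is not Ricci-flat. If it were, it would be flat on a ball, and hence everywhere by analyticity \cite{dk}. But a closed flat manifold has no metric of positive scalar curvature \cite{gl}. The derivative of $S$ at $h_0$ in the direction $-\Ric$ is $|\Ric|^2$, so $\mu$ has positive derivative at $h^\flat$ in some direction $e$. Consequently, any two metrics near $h^\flat$ with $\mu>0$ can be joined within $\{\mu>0\}$: add a fixed small multiple of $e$ to both, and then take the segment between them.

If $m\geq5$, perturb a short segment through $h^\flat$ in the direction $e$ so that $W$ never vanishes on it, and replace $h^\flat$ by a zero of $\mu$ on the perturbed segment. Since $d\mu\neq0$ there, the new $h_0$ is still not Ricci-flat.

The map $(\theta,f)\mapsto S(e^f(h_0-\theta\Ric))$, where $\theta\in\R$ and $f$ has mean zero, has linearization $\theta|\Ric|^2-(m-1)\Delta f$. This is an isomorphism of the H\"older spaces involved. The inverse function theorem and elliptic regularity give a smooth family $h_s$ with $S(h_s)\equiv s$ for small $s$. By the above, $h_s$ is joined to $h^*$ within $\{\mu>0\}$ when $s>0$ is small. Conformal changes by first eigenfunctions turn this into a path of metrics with positive scalar curvature. Its endpoints can be corrected because the conformal factors $u$, with $u^{4/(m-2)}h$ of positive scalar curvature, form a convex set. Joining the paths smoothly gives $S(h_s)\geq cs$, and the bound on $\lambda$ follows.
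\end{proof}

\subsection{Model metrics}
Assume the hypothesis of Theorem \ref{thm:1}, and apply Proposition \ref{prop:link} to the boundary metric. Let $\varphi_s>0$ be the first eigenfunction for $\lambda(h_s)$, with mean square $1$ on each component. When $m\geq3$ and $s$ is small, $\varphi_s\equiv1$. On $\R\times Y$ set
\begin{equation}\label{eq:omega}
\omega_s=\varphi_s^{\frac4{n-2}}(dt^2+h_s),\qquad\text{so that}\qquad S(\omega_s)=a^{-1}\lambda(h_s)\varphi_s^{-\frac4{n-2}}.
\end{equation}
Then $S(\omega_0)=0$, and $\pa_sS(\omega_s)>0$ at $s=0$. If $n\geq6$, the Weyl tensor of $\omega_0$ vanishes nowhere, since at a zero that of $h_0$ would vanish too.

\begin{defn}
Write $X^\circ=K\cup([0,\infty)\times Y)$ with $K$ compact. A \emph{model} is a metric $\gamma$ on $X^\circ$ which equals $\omega_0$ for $t\geq0$ and, if $n\geq6$, has nowhere vanishing Weyl tensor. We put
$$\nu(\gamma)=\inf\Big\{Q_\gamma(f):f\in C_c^\infty(X^\circ),\ \int_Kf^2=1\Big\}.$$
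\end{defn}

\begin{prop}\label{prop:model}
There is a smooth path of models $\gamma_\theta$, $0\leq\theta\leq1$, with $\nu(\gamma_\theta)>0$ for $\theta<1$ and $\nu(\gamma_1)=0$.
\end{prop}

\begin{proof}
Let $\sigma:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. To the given metric on $X$ attach the half cylinder $dt^2+h_{s(t)}$, where $s(t)=\sigma(\delta t)^2$. Since the volume form is constant, \eqref{eq:slice} shows that its scalar curvature is at least $S(h_s)-C\delta^2s$. For small $\delta$, the bound $\lambda(h_s)\geq cs$ on each slice gives
$$Q(f)\geq c\|f\|^2_{H^1(X)}+\int_{t\geq0}(\pa_tf)^2 .$$
The right side controls the $L^2$ norm on any compact set. Make a conformal change so that the metric is $\omega_0$ for large $t$, and shift $t$ so that this holds for $t\geq-1$. The resulting metric has $\nu>0$.

By Lemma \ref{lem:osc}, it is joined by a path of changes inside $K$ to a metric with $\nu<0$. Under such changes $\nu$ is continuous, because $\int|\nabla f|^2\leq Q(f)+C\int_Kf^2$. If $n\geq6$, perturb the path inside $K$ so that $W$ never vanishes. Now stop at the first zero of $\nu$.
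\end{proof}

\section{Analytic preliminaries}

\subsection{The Yamabe equation}
Up to scaling, $u^{4/(n-2)}g$ has constant positive scalar curvature precisely when
\begin{equation}\label{eq:y}
L_gu=\kappa u^p,\qquad u>0,\qquad\kappa=n(n-2).
\end{equation}
We need local estimates for \eqref{eq:y} which allow the metric to vary. The methods are those of the compactness theory begun by Schoen, in particular of \cite{dr}, \cite{lz2} and \cite{mar}. We include proofs to obtain the exact statements required.

Throughout this section, $g_i\to g$ smoothly on compact subsets of a connected manifold $\Omega$, and $u_i$ solves \eqref{eq:y} for $g_i$. It suffices that these be defined on an exhaustion of $\Omega$. The letters $O,O'$ denote nonempty relatively compact open sets. Constants are independent of $i$, and we pass to subsequences freely. We use four standard facts.

\begin{itemize}
\item[(A)] \emph{Small energy.} There is $\eta_0>0$ such that if $\int_{B_{2r}}u_i^{p+1}\leq\eta_0$ on a small ball, then $\sup_{B_r}u_i\leq Cr^{-(n-2)/2}\|u_i\|_{L^{p+1}(B_{2r})}$.
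\item[(B)] \emph{Weak Harnack inequality.} If $f_i>0$ and $L_{g_i}f_i\geq0$, then
$$\int_O(f_i+L_{g_i}f_i)\leq C\inf_{O'}f_i .$$
If the right side is bounded, a subsequence converges in $L^1_{loc}$ to some $f\geq0$, and $L_{g_i}f_i\to L_gf$ as measures. Taking $f_i=u_i$ shows that $\inf_Ou_i\leq C$.
\item[(C)] Every solution of \eqref{eq:y} on $\R^n$ is a translated and dilated copy of $U=(1+|y|^2)^{-(n-2)/2}$ \cite{cgs}. Every solution of $\Delta f+\kappa pU^{p-1}f=0$ tending to zero at infinity is a linear combination of the $\pa_jU$ and $Z=(1-|y|^2)(1+|y|^2)^{-n/2}$ \cite{cl}.
\item[(D)] \emph{Conformal normal coordinates} \cite[\S 5]{lp}. After a conformal change by a factor $1+O(|\xi|^2)$, depending smoothly on a finite jet of the metric, normal coordinates $\xi$ at a given point satisfy
$$\det g=1+O(|\xi|^6),\qquad S=S_2(\xi)+O(|\xi|^3).$$
Here $S_2$ is a quadratic form with $\Delta S_2=-|W(0)|^2/6$.
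\end{itemize}

\subsection{Blow-up}
Suppose that points $z_i\to z\in\Omega$ and bounded radii $d_i$ satisfy
\begin{equation}\label{eq:select}
M_i:=u_i(z_i)\to\infty,\qquad u_i\leq C_0M_i\ \text{ on }B(z_i,d_i),\qquad d_i^{n-2}M_i^2\to\infty.
\end{equation}
By (C), the rescaled solutions converge to a copy of $U$, which has a nondegenerate maximum. Changing $M_i$, $d_i$ and $C_0$ by bounded factors, we may therefore assume the following: $z_i$ is a critical point of $u_i$; (D) holds at $z_i$, on a small fixed ball $|\xi|<\delta$; and $d_i\leq\delta$. Omitting most indices, put
$$\eps=M^{-2/(n-2)},\qquad v(y)=M^{-1}u(\eps y),\qquad w=v-U.$$
Then $w\to0$ in $C^2_{loc}$, $w(0)=0$ and $\nabla w(0)=0$. Let $L$ be the conformal Laplacian of the rescaled metric. Since $U$ and $Z$ are radial, (D) gives
\begin{equation}\label{eq:err}
\begin{split}
e:=LU-\kappa U^p&=a\eps^4S_2(y)U+O(\eps^5|y|^3U),\\
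LZ-\kappa pU^{p-1}Z&=O(\eps^4|y|^2U).
\end{split}
\end{equation}

Fix $\eta=\eta_0/(2C_0)$. Let $R$ be the largest radius, at most $d/\eps$, for which
\begin{equation}\label{eq:R}
\int_{B_R}v^p\leq\int_{\R^n}U^p+\eta,\qquad\text{and}\qquad\min_{|y|=r}v\leq2U(r)\ \text{ for all }r\leq R.
\end{equation}
Then $R\to\infty$. Set
$$\tau=\eps^4\int_1^Rr^{5-n}\,dr,\qquad E=R^{2-n}+\tau.$$

\begin{lemma}\label{lem:est}
On $B_{R/4}$ we have $v\leq CU$ and $|w|\leq CE$. Moreover, for $1\leq r\leq R/4$,
\begin{equation}\label{eq:bal}
\int_{|y|=r}(w\,\pa_rZ-Z\,\pa_rw)=-\int_{B_r}Ze+o(E)+O(\eps^4r^4E).
\end{equation}
\end{lemma}

\begin{proof}
For a large fixed $r_0$, the integral of $v^p$ over $B_R\setminus B_{r_0}$ is eventually at most $2\eta$. That of $v^{p+1}$ is then at most $\eta_0$. By (A), $v^{p-1}\leq C|y|^{-2}$ for $2r_0\leq|y|\leq R/2$. The linear Harnack inequality on annuli and \eqref{eq:R} now give $v\leq CU$ on $B_{R/4}$.

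It follows that $Lw=Pw-e$ there, where $0\leq P\leq C(1+|y|)^{-4}$ and $P\to\kappa pU^{p-1}$ locally. On the boundary $|w|\leq CR^{2-n}$. As $\delta$ is small, the Dirichlet Green's function is bounded by $C|y-y'|^{2-n}$. Since $|e|\leq C\eps^4(1+|y|)^{4-n}$, we obtain
$$|w(y)|\leq C(1+|y|)^{-1/2}\max_{B_{R/4}}|w|+CE.$$
If $\max|w|/E\to\infty$, then $w/\max|w|$ converges in $C^1_{loc}$ to a nonzero decaying solution of the linearized equation, which vanishes at $0$ together with its gradient. This contradicts (C).

Finally apply Green's formula to $w$ and $Z$ on $B_r$. The nonlinear remainder is
$$\kappa\int Z(v^p-U^p-pU^{p-1}w)=O\Big(\int U^{p-1}w^2\Big).$$
This is $o(E)$ by dominated convergence, because $|w|\leq C\min(E,U)$ and $w\to0$. The second line of \eqref{eq:err} accounts for the last term in \eqref{eq:bal}.
\end{proof}

\begin{lemma}\label{lem:R}
Assume that $n\leq5$ or that $W_g(z)\neq0$. Then no subsequence satisfies both $R<d/\eps$ and $\eps R\to0$.
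\end{lemma}

\begin{proof}
Suppose one does. The functions $\Phi_i(y)=R^{n-2}v(Ry)$ are positive supersolutions on balls exhausting $\R^n$, for metrics tending to the Euclidean one. By \eqref{eq:R} and (B), they converge in $L^1_{loc}$ to a superharmonic function $\Phi\geq0$. The measure $-\Delta\Phi$ is the limit of the rescaled measures $\kappa v^p\,dV$. Since $v\leq CU$, its restriction to $B_{1/4}$ is a point mass of weight $\kappa\int U^p=(n-2)|\bS^{n-1}|$. Hence
$$b=\Phi-|y|^{2-n}$$
is superharmonic on $\R^n$ and harmonic on $B_{1/4}$, and the convergence is $C^1_{loc}$ on $B_{1/4}\setminus\{0\}$. The minimum principle gives $b\geq0$.

As $R<d/\eps$, one of the inequalities in \eqref{eq:R} is an equality at radius $R$. In the first case, $-\Delta b$ has mass at least $\kappa\eta$ on $\overline B_1$. In the second, $\Phi_i\geq2-o(1)$ on the unit sphere, so $\Phi\geq2$ on $B_1$. Either way $b\not\equiv0$, and therefore $b(0)>0$. By the mean value property, \eqref{eq:bal} with $r=R/8$ becomes
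\begin{equation}\label{eq:bal2}
(n-2)|\bS^{n-1}|\,b(0)R^{2-n}+\int_{B_{R/8}}Ze=o(E).
\end{equation}
By \eqref{eq:err} and (D),
$$\int_{B_{R/8}}Ze=-\frac{a|W_g(z)|^2}{12n}\,\eps^4\int_{B_{R/8}}|y|^2UZ+o(\tau).$$
If $n\leq5$, this is $O(\tau)$, and $\tau\leq C(\eps R)^4R^{2-n}=o(R^{2-n})$. If $n\geq6$, it is at least $c\tau$ with $c>0$. For $n=6$ this follows from $Z\sim-U$ at infinity. For $n\geq7$ it follows from $Z=U+\frac2{n-2}y\cdot\nabla U$, which gives
$$\int_{\R^n}|y|^2UZ=-\frac4{n-2}\int_{\R^n}|y|^2U^2 .$$
In all cases \eqref{eq:bal2} is impossible.
\end{proof}

The next result is a form of Schoen's Harnack inequality. For $n=3,4$ it is due to Li and Zhang \cite{lz1}.

\begin{prop}\label{prop:harnack}
If $n\leq5$, or if $W_g$ vanishes nowhere, then $\sup_Ou_i\cdot\inf_Ou_i\leq C$.
\end{prop}

\begin{proof}
Suppose the product tends to infinity. Take $O'\supset\overline O$ and let $\iota_i=\inf_{O'}u_i$. By (B), $\iota_i$ is bounded and comparable to $\inf_Ou_i$. Let $z_i$ maximize $\operatorname{dist}(\cdot,\pa O')^{n-2}u_i$ on $O'$, and let $d_i$ be half its distance to $\pa O'$. Then $d_i^{n-2}M_i\iota_i\to\infty$, and \eqref{eq:select} holds. By \eqref{eq:R}, $\iota/M\leq CR^{2-n}$. Thus
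$$(\eps R)^{n-2}\leq C(M\iota)^{-1}=o(d^{n-2}),$$
contrary to Lemma \ref{lem:R}.
\end{proof}

\subsection{Dimension four}
Let $n=4$. Suppose that $L_gG=0$ on a punctured neighborhood of $z$, and that $G\sim d^{-2}$, where $d$ is now the distance to $z$. In the coordinates (D) the function $L|\xi|^{-2}$ is bounded, so $G=|\xi|^{-2}+b$ with $b\in C^1$. We call $A=b(0)$ the \emph{constant term} of $G$. The conformal factor in (D) is $e^{2f}$ with $f=\frac14(\Ric-\frac16Sg)(\xi,\xi)+O(|\xi|^3)$. It multiplies $G$ by $e^{-f}$, and $d$ by $1+f/3+O(|\xi|^3)$. Hence in the original metric, approaching $z$ in the unit direction $\mathbf e$,
\begin{equation}\label{eq:A}
G=d^{-2}+\tfrac1{12}\big(\Ric(\mathbf e,\mathbf e)-\tfrac16S\big)+A+o(1).
\end{equation}

\begin{defn}
A point $z$ is \emph{positive} if it lies in a smooth relatively compact domain on which $L_g$ is coercive, and whose Dirichlet Green's function with pole $z$ has positive constant term.
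\end{defn}

This property is conformally invariant. It persists under small smooth changes of the metric and of the point.

\begin{prop}\label{prop:four}
Let $n=4$, and suppose that the $u_i$ are not locally uniformly bounded. Then, along a subsequence, there are points $z_i\to z$ with $M_i=u_i(z_i)\to\infty$ and $M_iu_i\to\Phi$ in $L^1_{loc}(\Omega)$. The limit is a nonnegative supersolution, and near $z$ it is a solution with pole $d^{-2}$ and constant term zero. In particular, $z$ is not positive.
\end{prop}

\begin{proof}
By (B) and Proposition \ref{prop:harnack}, $\int_Ou_i^4\leq C\sup_Ou_i\inf_Ou_i\leq C$. By (A), a subsequence is locally bounded away from a discrete set. So we can find $z_i\to z$ satisfying \eqref{eq:select} with a fixed radius, by maximizing $u_i$ on a small ball about a blow-up point. Lemma \ref{lem:R} gives $\eps R\geq4\rho_0>0$, and hence $E\leq C\eps^2$. As $M=\eps^{-1}$, Lemma \ref{lem:est} gives
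$$|Mu-(\eps^2+|\xi|^2)^{-1}|\leq C\qquad\text{for }|\xi|\leq\rho_0 .$$
Together with (B), this proves convergence to a supersolution $\Phi$. For $0<|\xi|<\rho_0$ we have $L\Phi=0$ and $\Phi=|\xi|^{-2}+b$. Now take $r=\rho/\eps$ in \eqref{eq:bal}, divide by $\eps^2$, and let $i\to\infty$. We find
$$\int_{|\xi|=\rho}(2\rho^{-3}b+\rho^{-2}\pa_rb)=O(\rho^2).$$
Letting $\rho\to0$ gives $b(0)=0$. By the maximum principle, $\Phi$ dominates the Dirichlet Green's function with pole $z$ of any domain on which $L_g$ is coercive. So $z$ is not positive.
\end{proof}

\section{Proof of Theorem 1}

In this section, metrics on $X^\circ$ are compared in the \emph{uniform} $C^\infty$ topology defined by a model.

\begin{lemma}\label{lem:cyl}
Let $Y'$ be a component of $Y$, and give $\R\times Y'$ the metric $\omega_0$.
\begin{enumerate}
\item Equation \eqref{eq:y} has no solution on a half cylinder.
\item A positive harmonic function on $[0,\infty)\times Y'$ equals $\alpha t+\beta+O(e^{-ct})$, together with its derivatives, where $\alpha\geq0$, and $\beta>0$ if $\alpha=0$. A positive harmonic function on $\R\times Y'$ is constant.
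\item A model $\gamma$ with $\nu(\gamma)\geq0$ has a bounded positive solution of $L_\gamma\psi=0$ if and only if $\nu(\gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Laplacian is $\varphi_0^{-4/(n-2)}(\pa_t^2+\varphi_0^{-2}\dv_{h_0}\varphi_0^2\nabla)$. The mean $\bar u(t)$ of a solution of \eqref{eq:y}, with weight $\varphi_0^2$, satisfies $\bar u''\leq-c\bar u^p$. Being positive and concave, it is nondecreasing. Then $\bar u''\leq-c'<0$, which is impossible.

For (2), separate variables. The mean is affine, and by positivity each Fourier coefficient is bounded by a multiple of the mean. Hence no exponentially growing mode occurs.

For (3), let $\psi$ be a bounded positive solution, and let $\chi_T$ cut off linearly on $[T,2T]$. Then $Q(\chi_T\psi)=\int\psi^2|\nabla\chi_T|^2\to0$, so $\nu=0$. Conversely, let $\nu=0$. A nonnegative minimizing sequence has bounded Dirichlet integral, and converges weakly in $H^1_{loc}$ to some $\psi\not\equiv0$. The Cauchy--Schwarz inequality for $Q\geq0$ gives $L_\gamma\psi=0$, so $\psi>0$. Its Dirichlet integral is finite, so $\alpha=0$ on every end.
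\end{proof}

\subsection{The a priori bound}
Let $\gamma_1$ be the model with $\nu=0$ from Proposition \ref{prop:model}.

\begin{prop}\label{prop:bound}
There is an open neighborhood $\cN$ of $\gamma_1$ such that, for $g\in\cN$, every solution of \eqref{eq:y} on $X^\circ$ satisfies $u\leq1$.
\end{prop}

\begin{proof}
Otherwise there are metrics $g_i\to\gamma_1$, solutions $u_i$, and points with $u_i(z_i)>1$. Translating in $t$ if $z_i$ diverges, we obtain a limit space $\Omega$ and a limit point $z$. Here $\Omega$ is either $(X^\circ,\gamma_1)$ or $(\R\times Y',\omega_0)$.

By Lemma \ref{lem:cyl}, $L\psi=0$ has a solution on $\Omega$ lying between two positive constants. The conformal metric it defines is complete and scalar-flat. It has linear volume growth, so it is parabolic. Therefore every nonnegative supersolution of $L$ on $\Omega$ is a multiple of $\psi$.

Let $O$ be a ball about $z$. By (B), $u_i/\inf_Ou_i$ converges to such a supersolution. Since the limit is in fact a solution, $\int_Ou_i^p=o(\inf_Ou_i)$. Proposition \ref{prop:harnack} gives
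$$\int_Ou_i^{p+1}\leq\sup_Ou_i\int_Ou_i^p\to0 .$$
Then $u_i(z_i)\to0$ by (A), a contradiction.
\end{proof}

\subsection{The obstruction}
Fix $\theta<1$ so close to $1$ that $\gamma:=\gamma_\theta\in\cN$. Recall that $\nu(\gamma)>0$.

\begin{prop}\label{prop:obs}
For each $\Lambda>0$ there is a neighborhood of $\gamma$ in which no metric $g$ satisfying
\begin{equation}\label{eq:mono}
|\cL_{\pa_t}g|\leq-\Lambda\,\pa_tS(g)\qquad\text{for }t\geq1
\end{equation}
has a solution of \eqref{eq:y} with $\int u^{p+1}<\infty$.
\end{prop}

\begin{proof}
Suppose that $g_i\to\gamma$ satisfy \eqref{eq:mono} and have such solutions $u_i$. Then $u_i\leq1$. In fact $\sup u_i\to0$, since otherwise a limit, after translation if necessary, would contradict Lemma \ref{lem:cyl}(1).

Fix $z_0\in K$. By the linear Harnack inequality, $u_i/u_i(z_0)$ converges locally smoothly to a positive solution of $L_\gamma\psi=0$. By Lemma \ref{lem:cyl}, $\psi$ grows like $\alpha t$ with $\alpha>0$ on some end $[0,\infty)\times Y'$. In the same way, whenever $t(z_i)\to\infty$, the translates of $u_i/u_i(z_i)$ converge to a constant. Hence $|\nabla\log u_i|$ is as small as we please once both $i$ and $t$ are large.

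For $u=u_i$ and $g=g_i$, consider the tensor
$$T=du\otimes du-\Big(\tfrac12|du|^2+\tfrac a2Su^2-\tfrac\kappa{p+1}u^{p+1}\Big)g .$$
By \eqref{eq:y}, $\dv T=-\frac a2u^2dS$. Since $u_i$ and $S(g_i)$ tend to zero uniformly on the end, there is a fixed $t_0\geq1$ such that $|T|\leq au^2/\Lambda$ for $t\geq t_0$ and all large $i$. There, by \eqref{eq:mono},
$$\dv(T(\pa_t,\cdot))=-\tfrac a2u^2\pa_tS+\tfrac12\langle T,\cL_{\pa_t}g\rangle\geq0 .$$
Let $\mathbf n$ be the unit normal to the slices pointing toward infinity. The flux
$$H_i(t)=\int_{\{t\}\times Y'}T(\pa_t,\mathbf n)$$
is thus nondecreasing for $t\geq t_0$. Moreover $|H_i(t)|\leq C\int_{\{t\}\times Y'}u_i^2$, which tends to zero along a sequence $t\to\infty$. Hence $H_i(t_0)\leq0$.

On the other hand, $H_i(t_0)/u_i(z_0)^2$ converges to the corresponding flux of $d\psi\otimes d\psi-\frac12|d\psi|^2\omega_0$. This flux does not depend on $t$, because $\psi$ is harmonic and $\pa_t$ is a Killing field. Letting $t\to\infty$ shows that it equals $\frac12\alpha^2\int_{Y'}\varphi_0^2\,dV_{h_0}>0$. This is a contradiction.
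\end{proof}

\subsection{Construction of the metrics}
Let $\chi(t)$ vanish near $t\leq0$ and equal $1$ for $t\geq1/2$. For small $\eps>0$, define $g_\eps$ to be $\gamma$ on $K$, and on the ends
$$g_\eps=\varphi_{s(t)}^{\frac4{n-2}}(dt^2+h_{s(t)}),\qquad s(t)=\chi(t)\,m(m-1)\eps^2(1+e^{-\eps t}).$$
Then $g_\eps\to\gamma$ as $\eps\to0$. The scalar curvature is a smooth function of $s,s',s''$ and the point of $Y$, and it reduces to \eqref{eq:omega} when $s'=s''=0$. For $t\geq1$ we have $0<-s'\leq C\eps^3$, $s''=-\eps s'$ and $s'''=\eps^2s'$. Therefore, for $t\geq1$,
$$S(g_\eps)\geq c\eps^2,\qquad-\pa_tS(g_\eps)\geq c|s'|,\qquad|\cL_{\pa_t}g_\eps|\leq C|s'|,$$
with $c,C$ independent of $\eps$. Put $\Lambda=2C/c$, and take $\eps$ so small that $g_\eps$ lies in the interior of the neighborhood given by Proposition \ref{prop:obs}.

Compactify $X^\circ$ by the boundary defining function $x=e^{-\eps t}$. The result is diffeomorphic to $X$, and $g_\eps$ is a b-metric on it. It is conformal to a conic metric $g$ which near $Y$ is
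$$g=dx^2+x^2\eps^2h_s,\qquad s=m(m-1)\eps^2(1+x).$$
If $m\geq3$, the link has scalar curvature $m(m-1)$. The volume form of $h_s$ is independent of $s$, so $g$ is then unobstructed.

The same conformal factor carries a conic metric close to $g$ to a b-metric $g'$ close to $g_\eps$. Since $\pa_t=-\eps x\pa_x$, both sides of \eqref{eq:mono} for $g'$ are $x$ times a continuous function on the compact collar $\{0\leq x\leq e^{-\eps}\}$. These functions depend continuously on $g'$, and for $g_\eps$ the inequality between them is strict. So \eqref{eq:mono} holds for all nearby $g'$, and Proposition \ref{prop:obs} excludes conformal metrics of finite volume and constant positive scalar curvature.

Let $K'=K\cup\{t\leq1\}$. Since $\nu(\gamma)>0$, the Poincar\'e inequality gives
$$Q_\gamma(f)\geq c\Big(\int|\nabla f|^2+\int_{K'}f^2\Big).$$
The metric $g'$ is as close to $\gamma$ as we wish, and $S(g')$ has a positive lower bound outside $K'$. Hence $Q_{g'}(f)\geq c'\|f\|_{H^1}^2$. By the Sobolev inequality for bounded geometry, the Yamabe constant is positive.

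Finally, suppose that $u^{4/(n-2)}g'$ has finite volume and nonpositive scalar curvature. Then $L_{g'}u\leq0$, and the local estimate for subsolutions shows that $u\to0$ at infinity. For $\delta>0$ the function $f=(u-\delta)_+$ has compact support, and
$$Q_{g'}(f)\leq-\delta a\int S(g')f\leq C\delta\int_{K'}u .$$
Letting $\delta\to0$ gives $u=0$, a contradiction.

For the rigid example take $s(t)=\chi(t)m(m-1)\eps^2$. Both sides of \eqref{eq:mono} then vanish, and the same arguments apply. This proves Theorem \ref{thm:1}. \qed

\subsection{Proof of Corollary 1}
Theorem \ref{thm:1} shows that (1) implies (2). Assume (2), and let $g$ be unobstructed. Then $S(g)=O(x^{-1})$ belongs to $L^r$ for some $r>n/2$. Under this condition, it is proved in \cite[\S\S 1--2]{acm} that the local Yamabe constant is positive, and that a Yamabe constant smaller than it is attained by a function lying between two positive constants. So it suffices to show that the Yamabe constant of $g$ is not positive.

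Suppose it is. The scalar curvature of the b-metric $x^{-2}g$ tends to $m(m-1)$, so its conformal Laplacian has positive essential spectrum. It has no nonpositive eigenvalue, so it is coercive on $H^1$. This remains true after the metric is made exactly cylindrical far out. Choose a smooth $f>0$ equal to $am(m-1)$ near infinity, and solve $Lu=f$ with $u-1\in H^1$. Then $u\to1$ exponentially, and $u>0$ by the maximum principle. Cutting $u$ off to $1$ far out produces a metric of positive scalar curvature with product ends, contrary to (2). \qed

\section{Proof of Theorem 2}

Here $n=4$, and \eqref{eq:y} reads $Lu=8u^3$.

\subsection{The LeBrun metrics and their limits}
Let $\vartheta$ be a connection form on the circle bundle of degree $k$ over the unit sphere, with fibers of length $2\pi$ and with $d\vartheta$ equal to $k/2$ times the area form. For $q\geq0$ put $V=1+q^2$ and $D=1+q^2/k$. We work with the metric
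$$g_k=V\Big(\frac{dq^2}{D^2}+\frac k{4D}\,g_{\bS^2}\Big)+\frac{q^2}V\vartheta^2 .$$
It is smooth on $\cO(-k)$, whose zero section is $\{q=0\}$, and its end is asymptotically cylindrical. The metric $Dg_k$ is LeBrun's scalar-flat metric \cite{l1}, the usual radial coordinate being $\sqrt{kV}$. The substitution $q^2=k/(e^{2\rho}-1)$ gives his hyperbolic ansatz \cite{l2},
\begin{equation}\label{eq:hyp}
q^{-2}g_k=Vg_{\mathbb H^3}+V^{-1}\vartheta^2,
\end{equation}
where $\rho$ is the distance from a point $o\in\mathbb H^3$. On circle invariant functions, the conformal Laplacian of \eqref{eq:hyp} is $-V^{-1}(\Delta_{\mathbb H^3}+1)$. Applying it to $q$ gives
$$S(g_k)=\frac{6(2k+q^2)}{k^2V}>0 .$$
With $s=1/q$, we take as the orbifold metric on $N_k$
\begin{equation}\label{eq:hat}
\hat g_k=\frac{g_k}{k^2V}=\frac{ds^2}{(1+ks^2)^2}+\frac{s^2}{4(1+ks^2)}\,g_{\bS^2}+\frac{s^2}{k^2(1+s^2)^2}\,\vartheta^2 .
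\end{equation}

As $k\to\infty$, every sequence of pointed manifolds $(\cO(-k),g_k,z_k)$ has a smoothly convergent subsequence. If $q(z_k)$ is bounded, the limit is $\R^4$ with the metric
$$g_\infty=V(dq^2+dy_1^2+dy_2^2)+\frac{q^2}V(d\phi+y_1dy_2-y_2dy_1)^2,$$
where $(q,\phi)$ are polar coordinates on one factor $\R^2$. If $q(z_k)\to\infty$, the limit is the flat product $\R^3\times\bS^1$. Indeed, the fiber radius $\ell=q/\sqrt V$ tends to $1$. The base spheres have radius at least $\sqrt k/2$, with logarithmic derivative at most $1/V$ in arc length. The curvature of $\vartheta$ has norm $2D/V\leq2/V+2/k$. Each further derivative in arc length is $q\pa_q$ times a factor at most $q^{-2}+k^{-1}$.

\begin{lemma}\label{lem:liouville}
Equation \eqref{eq:y} has no solution on either limit space.
\end{lemma}

\begin{proof}
This is the usual argument at the Serrin exponent. On circle invariant functions, $V\Delta_{g_\infty}$ is the Euclidean Laplacian $\Delta_0$ of $\R^4$. So the fiber mean $f$ of a solution satisfies $-\Delta_0f\geq8Vf^3$ on $\R^4$, or $-\Delta_0f\geq8f^3$ on $\R^3$. In both cases $f$ is positive and superharmonic on $\R^N$, and
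$$-\Delta_0f\geq c|\xi|^{2N-6}f^3\qquad\text{on an open cone.}$$
Since $f\geq c|\xi|^{2-N}$ for $|\xi|\geq1$, the integral of $-\Delta_0f$ diverges. The Riesz representation then gives $|\xi|^{N-2}f\to\infty$. Thus $-|\xi|^2\Delta_0f/f\to\infty$ in the cone. On a distant ball in the cone, of radius comparable to $|\xi|$, the quotient $-\Delta_0f/f$ then exceeds the first Dirichlet eigenvalue. This is impossible for positive $f$.
\end{proof}

\subsection{Green's functions}

\begin{lemma}\label{lem:pos}
Every point of either limit space is positive.
\end{lemma}

\begin{proof}
Both spaces are scalar-flat. It suffices to find a Green's function $G$ which tends to zero at infinity and has positive constant term, since the Dirichlet Green's function of a large domain $O$ differs from $G$ by at most $\sup_{\pa O}G$. On $\R^3\times\bS^1$ the method of images gives $A=\sum_{j\neq0}(2\pi j)^{-2}=1/12$.

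For $g_\infty$ we adapt Page's formula for Gibbons--Hawking metrics \cite{page}. The Heisenberg group acts isometrically and transitively on each level set of $q$. So we may place the pole at $y=0$, $\phi=0$, $q=c$, and we first assume $c>0$. On functions of $q$, $r=|y|$ and $\phi$,
$$V\Delta_{g_\infty}=\Delta_0+(q^{-2}+2+q^2+r^2)\pa_\phi^2,\qquad\Delta_0=\pa_q^2+q^{-1}\pa_q+\pa_r^2+r^{-1}\pa_r .$$
Define $\Sigma$, $\sigma\geq0$ and $\beta$ by
$$\Sigma=|(q+ir)^2-c^2|=2cq\sinh\sigma,\qquad\beta=\sigma+\Sigma/2 .$$
Then $2cq\cosh\sigma=q^2+r^2+c^2$. The Euclidean Green's function with the same pole is
$$\frac1{2cq(\cosh\sigma-\cos\phi)}=\Sigma^{-1}\sum_{j\in\mathbb Z}e^{-|j|\sigma+ij\phi}.$$
Each term is harmonic. Comparing powers of $|j|$ gives, with Euclidean derivatives,
$$\Delta_0\Sigma^{-1}=0,\qquad\dv(\Sigma^{-2}\nabla\sigma)=0,\qquad|\nabla\sigma|^2=q^{-2}.$$
Moreover $|\nabla\Sigma|^2=4(q^2+r^2)$, and $\nabla\sigma\cdot\nabla\Sigma=2cq^{-1}\pa_q(q\cosh\sigma)=2$. Consequently
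$$\dv(\Sigma^{-2}\nabla\beta)=0,\qquad|\nabla\beta|^2=q^{-2}+2+q^2+r^2 .$$
These identities show that
$$G=\Sigma^{-1}\sum_{j\in\mathbb Z}e^{-|j|\beta+ij\phi}=\frac{\sinh\beta}{\Sigma(\cosh\beta-\cos\phi)}$$
is $g_\infty$-harmonic away from $\{q=0\}$ and the fiber through the pole. It is locally bounded except at the pole, so its other singularities are removable. It is positive and tends to zero at infinity.

On the fiber through the pole, $\beta/\Sigma$ has the limit $1/(2\ell^2)$. There
$$G=\frac1{4\ell^2\sin^2(\phi/2)}=\frac1{(\ell\phi)^2}+\frac1{12\ell^2}+o(1),$$
so by B\^ocher's theorem $G\sim d^{-2}$. The fiber has geodesic curvature $|\nabla\log\ell|=q^{-1}V^{-3/2}$, so along it $d^{-2}=(\ell\phi)^{-2}+(12q^2V^3)^{-1}+o(1)$. In the fiber direction,
$$\Ric(\mathbf e,\mathbf e)=-\Delta\log\ell+\frac{\ell^2}2\Big(\frac2V\Big)^2=\frac2{V^3}+\frac{2q^2}{V^3}=\frac2{V^2}.$$
Now \eqref{eq:A} gives, with $q$ and $V$ evaluated at the pole,
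$$12A=\frac V{q^2}-\frac1{q^2V^3}-\frac2{V^2}=\frac{V^3+V^2-V+1}{V^3}>1 .$$
By continuity in the pole this also holds for $c=0$, where $G=(q^2+r^2)^{-1}$.
\end{proof}

\begin{prop}\label{prop:small}
For all sufficiently large $k$, every point of $(\cO(-k),g_k)$ is positive, and every solution of \eqref{eq:y} for $g_k$ satisfies $u\leq1/5$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:pos}, since positivity is an open condition and every pointed sequence subconverges to one of the two limits. Suppose that $u_k(z_k)>1/5$ along a sequence $k\to\infty$. By Proposition \ref{prop:four} and Lemma \ref{lem:pos}, the $u_k$ are locally uniformly bounded on the pointed limit. They converge to a solution, contrary to Lemma \ref{lem:liouville}.
\end{proof}

\subsection{Symmetry and nonexistence}
Fix $k\geq3$ as in Proposition \ref{prop:small}. Suppose that $\hat u$ is a smooth solution of \eqref{eq:y} on $(N_k,\hat g_k)$. Then $u=\hat u/(k\sqrt V)$ is a solution for $g_k$, and it decays exponentially along the end, with its derivatives.

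Let $\dot u$ be the derivative of $u$ along the circle action. It has mean zero on each fiber, and $L\dot u=24u^2\dot u$. The fibers have radius at most $1$, and $S(g_k)>0$. So Wirtinger's inequality gives
$$\int\dot u^2\leq Q_{g_k}(\dot u)=24\int u^2\dot u^2\leq\frac{24}{25}\int\dot u^2 .$$
Hence $u$ is circle invariant. By \eqref{eq:hyp}, the function $f=qu$ on $\mathbb H^3\setminus\{o\}$ satisfies
\begin{equation}\label{eq:f}
-\Delta_{\mathbb H^3}f-f=8Vf^3,\qquad0<f\leq C/\cosh\rho .
\end{equation}

We show that $f$ is radial by the method of moving planes \cite{gnn}, in its integral form \cite{ter}. Use the upper half space $\{(y,z):y\in\R^2,\ z>0\}$ with $o=(0,1)$. Regard $F=f/z$ as a function on $\R^4=\R^2\times\R^2$, with $z$ the radius in the second factor. Then
$$-\Delta_0F=8VF^3,\qquad F\leq C(1+|y|^2+z^2)^{-1}.$$
As $F$ is bounded, the equation holds weakly across $\{z=0\}$ and across the circle corresponding to $o$. The function $V$ is bounded away from that circle, and grows like the inverse distance to it. Hence $F$ is the Newtonian potential of $8VF^3$. It is continuous and positive, and both $\nabla F$ and $VF^2$ lie in $L^2(\R^4)$.

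For $\lambda>0$, let $F_\lambda$ and $V_\lambda$ be the reflections in $\{y_1=\lambda\}$. On the half space $\{y_1>\lambda\}$ we have $V<V_\lambda$ almost everywhere. Testing there with $\zeta=(F-F_\lambda)_+$ gives
$$\int|\nabla\zeta|^2\leq24\int VF^2\zeta^2\leq C\|VF^2\|_{L^2(\{\zeta>0\})}\int|\nabla\zeta|^2 .$$
Thus $\zeta=0$ for large $\lambda$. If $\zeta=0$ for some $\lambda>0$, then $F<F_\lambda$ on the half space by the strong maximum principle. By dominated convergence, the $L^2$ norm above is then small for all nearby values of $\lambda$, so $\zeta=0$ for these too. It follows that $\zeta=0$ for all $\lambda\geq0$. The same holds in every direction of the $y$ plane. So $f$ is invariant under rotations about the vertical geodesic through $o$. Any geodesic through $o$ can be made vertical, and therefore $f$ is radial.

Radial solutions are excluded by \cite[Theorem 1.4]{v1}. Here is a short proof. The function $w=f\sinh\rho$ satisfies $-w''=8Jw^3$ with $J=V/\sinh^2\rho$, whence
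$$\big(\rho w'^2-ww'+4\rho Jw^4\big)'=4\rho^{-2}(\rho^3J)'w^4 .$$
By \eqref{eq:f} and the equation, $w=O(\rho)$ and $w'=O(1)$ at $0$, while $w=O(1)$ and $w'=O(e^{-2\rho})$ at infinity. So the expression in parentheses vanishes at both ends. But
$$\rho^3J=\frac{\rho^3\cosh\rho}{\sinh^3\rho}\cdot\frac{k-(k-2)\tanh\rho}2$$
is a product of positive, strictly decreasing functions. For the first factor, this is the inequality $3\sinh2\rho<2\rho(2+\cosh2\rho)$, which follows from the power series. This contradiction shows that \eqref{eq:y} has no solution on $(N_k,\hat g_k)$.

\subsection{Stability}
The last step follows the principle of Ju and Viaclovsky \cite{jv} that nonzero mass prevents concentration at an orbifold point. Since $Dg_k$ is scalar-flat, the function
$$G=s^{-2}\sqrt{(1+s^2)(1+ks^2)}=s^{-2}+\frac{k+1}2+o(1)$$
is a positive Green's function of $\hat g_k$ with pole at the singular point. In particular $L_{\hat g_k}$ is coercive. For nearby metrics, only positive constant scalar curvature is therefore possible.

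From \eqref{eq:hat}, the distance to the singular point is $d=k^{-1/2}\arctan(\sqrt k\,s)$, so $d^{-2}=s^{-2}+2k/3+o(1)$. The volume density in normal coordinates is $1-d^2+O(d^4)$, so $\Ric=6\hat g_k$ at that point. By \eqref{eq:A}, the constant term of $G$ in the orbifold chart is
\begin{equation}\label{eq:mass}
A=\frac{k+1}2-\frac{2k}3-\frac16=\frac{2-k}6\neq0 .
\end{equation}

Suppose that a sequence of orbifold metrics converging smoothly to $\hat g_k$ has solutions $u_i$ of \eqref{eq:y}. By Propositions \ref{prop:four} and \ref{prop:small}, the $u_i$ are locally uniformly bounded on the regular part. Coercivity and the Sobolev inequality give $\int u_i^4\geq c$. So if they were uniformly bounded on $N_k$, they would converge to a solution for $\hat g_k$, which we have excluded.

They must therefore blow up at the singular point. Apply Proposition \ref{prop:four} in the orbifold chart, and the linear Harnack inequality on the regular part. We find that $M_iu_i$ converges to a solution of $L_{\hat g_k}\Phi=0$ on the regular part, with pole $d^{-2}$ and constant term zero. The difference $\Phi-G$ is a bounded solution, so it extends over the singular point and vanishes by coercivity. This contradicts \eqref{eq:mass} and proves Theorem \ref{thm:2}. \qed

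\section{Examples and further directions}

\subsection{Negative examples}
Let $M$ be a closed connected manifold with positive scalar curvature, and remove any positive number of disjoint balls. The neck construction of \cite{gl2} shows that the resulting $X$ satisfies the hypothesis of Theorem \ref{thm:1}. Thus a single conical point suffices to make the Yamabe problem unsolvable on $M$, even when $M$ is a sphere. By using the same path $h_s$ at each boundary sphere, we also obtain examples with any number of isometric links. So the existence theorem of \cite{fmm}, for two or more points with link $\bS^3/\mathbb Z_2$, does not extend to general links.

\subsection{Positive examples}
If the double of $X$ has no metric of positive scalar curvature, then condition (2) of Corollary \ref{cor:1} holds. This is the case for a torus of dimension at least four with balls removed \cite{gl}. On such a manifold every unobstructed conic metric can be deformed to constant scalar curvature.

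\subsection{The orbifold Yamabe invariant}
On an orbifold with isolated singularities, the Yamabe constant is at most $|\Gamma|^{-2/n}$ times that of the sphere, where $\Gamma$ is a local group of largest order. If the inequality is strict, there is a minimizer \cite{ab2}, \cite{ak}. Theorem \ref{thm:2} therefore has the following consequence. The value of the invariant for $k=2$ was found in \cite{v1}.

\begin{cor}
For $k\geq k_0$, the orbifold Yamabe invariant of $\mathbb{CP}^2_{(1,1,k)}$ is $8\pi\sqrt{6/k}$. Every conformal class near $[\hat g_k]$ has exactly this Yamabe constant.
\end{cor}

For isolated singularities, Theorem \ref{thm:2} has no analogue in other dimensions. If $n=3$ or $5$, the local groups are $\{\pm1\}$. The orientation cover is then a manifold, and the equivariant Yamabe theorem \cite{hv} gives a solution. If $n\geq6$, Aubin's test function gives strict inequality whenever $W\neq0$ at a point with largest group. This condition is open. It is also dense, since a nonzero $\Gamma$-invariant Weyl tensor exists: either $\Gamma=\{\pm1\}$, or $\Gamma$ preserves a complex structure \cite{wolf} and hence the Fubini--Study curvature tensor.

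Two questions remain. Our $k_0$ comes from a compactness argument and is not explicit, so Viaclovsky's question is still open for $3\leq k<k_0$. Also, the cones in Theorem \ref{thm:1} are very sharp, and we do not know whether such open sets exist with links arbitrarily close to the unit sphere.

\end{document}
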